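\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\BB{\mathbf{B}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\MM{\mathbf{M}}
\def\NN{\mathbf{N}}
\def\Set{\mathbf{Set}}
\def\Vect{\mathbf{Vec}_\bbK}
\def\Ch{\mathbf{Ch}_\bbK}
\def\dgAlg{\mathbf{dgAlg}_\bbK}
\def\Fun{\mathbf{Fun}}
\def\AQFT{\mathbf{AQFT}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\FFF{\mathfrak{F}}
\def\GGG{\mathfrak{G}}
\def\LW{\mathcal{L}_W}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\Ho}{Ho}
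\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
\newcommand\ovr[1]{\overline{#1}}

\title{A short proof of the strictification theorems\\ for the homotopy time-slice axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of the two strictification theorems of Benini, Carmona and Schenkel for algebraic quantum field theories (AQFTs) with values in chain complexes. In both cases the Quillen equivalence is obtained by writing down a homotopy inverse of the pullback functor. For the harder theorem, which concerns empty orthogonality relations, this inverse is the homotopy right Kan extension with its cup product. It is computed on underlying chain complexes, so no algebra has to be resolved. The argument gives a closed formula for the strictified theory, which for the relative Cauchy evolution is a single mapping cone with a shift automorphism.
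\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Dynamics enters algebraic quantum field theory (AQFT) through the time-slice axiom. A theory assigns algebras to the objects of a category $\CC$ of spacetimes, and the axiom asks that a set $W$ of Cauchy morphisms be sent to isomorphisms. Their inverses are used, for example, to define the relative Cauchy evolution (RCE) \cite{BFV}. Gauge theories assign differential graded (dg) algebras, and they typically send $W$ only to quasi-isomorphisms. This weaker condition is the {\em homotopy time-slice axiom}. The strictification problem asks whether the two axioms define the same homotopy theory. In precise terms, one asks whether the localization $L:\CC\to\CC[W^{-1}]$ induces a Quillen equivalence $L_!\dashv L^\ast$ between the corresponding model categories of AQFTs.

After a first result for linear theories by Bruinsma, Fewster and Schenkel \cite{BFS}, a positive answer was given by Benini, Carmona and Schenkel \cite{BCS} in two situations:
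\begin{itemize}
\item[(A)] The localization is reflective, compatibly with the orthogonality relations that encode causal disjointness \cite[Theorem 3.6]{BCS}.
\item[(B)] The orthogonality relation is empty, and the analogous problem for functors to chain complexes has a positive answer \cite[Theorem 4.1]{BCS}.
\end{itemize}
Both proofs examine the derived unit and counit of $L_!\dashv L^\ast$. This is straightforward for (A). For (B) it is not, because $L_!$ is a colimit of algebras and so cannot be computed on underlying complexes, where the hypothesis lives. The proof in \cite{BCS} bridges this gap by cotriple resolutions, a theorem on homotopy colimits of simplicial dg-algebras, and a comparison of cofibrant replacements in two model categories.

Further strictification theorems have since been obtained from an operadic calculus of fractions \cite[Appendix A]{BCGS} and from the relative dendroidal Rezk nerve \cite{ACP}. These works identify $\infty$-categorical localizations of operads. The hypothesis of (B) does not force $L$ to be an $\infty$-categorical localization (see Remark \ref{rem:weaker}), and we know of no later proof of (B) in the literature. One could derive it from the fact that a monoidal equivalence of $\infty$-categories induces an equivalence on algebras, but returning to model categories then takes rectification theorems for both algebras and diagrams \cite{HA}.

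The purpose of this note is to prove (A) and (B) in full generality by elementary means. The idea is that {\em the left adjoint need not be examined at all}. It is enough to invert $L^\ast$ on homotopy categories, and any inverse will do. For (B) we take the homotopy {\em right} Kan extension. This is a complex of cochains, and the cup product makes it a dg-algebra whenever the coefficients are dg-algebras. The comparison maps for algebras are then the very same chain maps as those for complexes, so the hypothesis applies to them directly. Once the statement has been translated to homotopy categories, the only tools are the Alexander--Whitney coproduct and the computation of derived morphisms by projective resolutions. No result of \cite{BCS} is used.

The ingredients are not new. The cochain formula for homotopy limits goes back to Bousfield and Kan \cite{BK}, and homotopy Kan extensions are a classical means of comparing homotopy theories of diagrams \cite{DK,Cisinski}. Homotopy right Kan extensions of dg-algebras were brought into AQFT by Benini and Schenkel \cite{BS}, who used them to construct toy models of gauge theories. Our contribution is the observation that they prove (B) in a few lines. For (A) we use the same inverse and comparison maps as \cite{BCS}, and the gain is only that replacements and derived units drop out.

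The note is organized as follows. Section \ref{sec:prelim} fixes the setting and translates the problem to homotopy categories. Section \ref{sec:reflective} proves (A), see Theorem \ref{theo:A}. Section \ref{sec:empty} proves (B), see Theorem \ref{theo:B}, and treats the RCE by a direct computation. Appendix \ref{app:injective}, which is not needed for these proofs, gives a formula-free version of the argument and shows that the hypothesis of (B) is also necessary.

\section{\label{sec:prelim}Preliminaries}
\subsection{AQFTs and localizations}
Fix a field $\bbK$ of characteristic $0$. We write $\Ch$ for the category of possibly unbounded chain complexes and $\dgAlg$ for that of associative and unital dg-algebras.

An {\em orthogonal category} $\ovr{\CC}=(\CC,\perp)$ is a small category with a symmetric relation $\perp$ on pairs of morphisms with a common target, stable under pre- and post-composition. A functor is {\em orthogonal} if it preserves $\perp$. The category $\AQFT(\ovr{\CC})$ is the full subcategory of $\Fun(\CC,\dgAlg)$ on those $\AAA$ for which the images of $\AAA(f_1)$ and $\AAA(f_2)$ graded commute whenever $f_1\perp f_2$. Equivalently, it is the category of algebras over the AQFT operad \cite[Theorem 3.16]{BSWoperad}. Pre-composition with an orthogonal functor $F$ defines a functor $F^\ast$ between AQFT categories, which has a left adjoint $F_!$ \cite[Theorem 2.11]{BSWoperad}.

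Let $W$ be a set of morphisms in $\CC$ and $L:\CC\to\DD:=\CC[W^{-1}]$ the ordinary localization. Following \cite[Section 4.2]{BSWoperad}, we give $\DD$ the smallest orthogonality relation for which $L$ is orthogonal. A functor $G$ out of $\DD$ is then orthogonal exactly when $GL$ is. Since orthogonality of a functor is invariant under natural isomorphism, $L:\ovr{\CC}\to\ovr{\DD}$ also has the universal property of a localization among orthogonal categories, which is the definition adopted in \cite{BCS}.

\subsection{Model structures and a recognition criterion}
Let $(\MM,\NN)$ be either of the pairs
\begin{equation}
\big(\AQFT(\ovr{\CC}),\,\AQFT(\ovr{\DD})\big)\quad,\qquad\big(\Fun(\CC,\Ch),\,\Fun(\DD,\Ch)\big)\quad.
\end{equation}
In both cases there is an adjunction $L_!:\MM\rightleftarrows\NN:L^\ast$, with $L_!=\Lan_L$ in the second. All four categories carry projective model structures, whose weak equivalences are the object-wise quasi-isomorphisms and whose fibrations are the object-wise surjections \cite{BSWhomotopy}. The term {\em weak equivalence} will always have this meaning.

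An object of $\MM$ is {\em local} if it sends $W$ to quasi-isomorphisms. For an AQFT this is the homotopy time-slice axiom. The strictification theorems are statements about the left Bousfield localization $\LW\MM$, which has the same cofibrations as $\MM$ and whose fibrant objects are the local ones, see \cite[Section 3.2]{Carmona}. (In \cite{BCS} it is denoted by $\mathcal{L}_{\widehat{W}}$ in the first case and by $\mathcal{L}_{\widetilde{W}}$ in the second.) We write $\Ho(\MM)^W\subseteq\Ho(\MM)$ for the full subcategory of local objects in the projective homotopy category. The following lemma is formal.

\begin{lem}\label{lem:criterion}
The adjunction $L_!:\LW\MM\rightleftarrows\NN:L^\ast$ is a Quillen adjunction. It is a Quillen equivalence if and only if $L^\ast:\Ho(\NN)\to\Ho(\MM)^W$ is an equivalence of categories.
\end{lem}
\begin{proof}
The functor $L^\ast:\NN\to\MM$ preserves fibrations and weak equivalences, and its values are local. A right Quillen functor that sends fibrant objects to local ones remains right Quillen for the localized structure \cite[Theorem 3.1.6 and Proposition 3.3.18]{Hirschhorn}. This proves the first claim.

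A Quillen adjunction is a Quillen equivalence exactly when its right derived functor, here $\Ho(\NN)\to\Ho(\LW\MM)$, is an equivalence \cite[Proposition 1.3.13]{Hovey}. The right derived functor of the identity is an equivalence $\Ho(\LW\MM)\to\Ho(\MM)^W$: it reaches every local object, and it is fully faithful because the derived counit at a local object is a cofibrant replacement map. The composite of these two derived functors is $L^\ast$, since the values of $L^\ast$ are already local.
\end{proof}

\section{\label{sec:reflective}Strictification for reflective localizations}
The localization $L:\ovr{\CC}\to\ovr{\DD}$ is {\em reflective} if it has a right adjoint $\iota$ that is fully faithful and orthogonal. The unit $\eta$ and counit $\epsilon$ of $L\dashv\iota$ then give natural morphisms of AQFTs
\begin{equation}\label{eqn:reflective}
\AAA(\eta):\AAA\longrightarrow L^\ast\iota^\ast\AAA\quad,\qquad
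\BBB(\epsilon):\iota^\ast L^\ast\BBB\longrightarrow\BBB\quad.
\end{equation}
They inherit the triangle identities, so $L_!\cong\iota^\ast$.

\begin{theo}\label{theo:A}
If $L:\ovr{\CC}\to\ovr{\DD}$ is reflective, then $L_!:\LW\AQFT(\ovr{\CC})\rightleftarrows\AQFT(\ovr{\DD}):L^\ast$ is a Quillen equivalence.
\end{theo}
\begin{proof}
As $\iota$ is fully faithful, $\epsilon$ is invertible. Hence so are $\BBB(\epsilon)$ and, by a triangle identity, $L(\eta)$. If $\AAA$ is local, its homology inverts $W$ and thus factors through $L$ up to isomorphism. It therefore inverts $\eta$, i.e.\ $\AAA(\eta)$ is a weak equivalence. The functor $\iota^\ast$ preserves weak equivalences, so by \eqref{eqn:reflective} it induces an inverse of the functor in Lemma \ref{lem:criterion}.
\end{proof}

\begin{ex}
As pointed out in \cite{BCS}, the theorem applies to Haag--Kastler theories on a fixed globally hyperbolic spacetime, possibly with time-like boundary, and to two-dimensional conformal theories. Reflectivity is shown in \cite[Proposition 3.3]{BDS} and \cite[Section 3]{BGS}, respectively. It also applies to connected one-dimensional spacetimes, by the following argument from \cite[Appendix A]{BCS}. Up to equivalence, the objects are open intervals, the morphisms are translations, and $\perp$ is empty. The translation parameter defines a functor to the one-object category $\BB\bbR$, with fully faithful right adjoint $\ast\mapsto\bbR$. This functor is therefore the localization at the morphisms it inverts, which are all morphisms.
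\end{ex}

\section{\label{sec:empty}Strictification for empty orthogonality relations}
Suppose now that $\perp$ is empty on $\CC$, and hence on $\DD$, so that AQFTs are arbitrary functors to $\dgAlg$. The category $\Ho\Fun(\CC,\Ch)$ is the derived category of the abelian category $\Fun(\CC,\Vect)$. We write $[-,-]_\CC$ for its morphism sets and $\hom(-,-)$ for the chain complex of natural graded linear maps. Recall from \cite[Corollary 10.4.7]{Weibel} that a projective resolution $\pi:P\to V$ of $V\in\Fun(\CC,\Vect)$ gives an isomorphism
\begin{equation}\label{eqn:ext}
H_n\hom(P,\FFF)\;\cong\;\big[V[n],\FFF\big]_\CC\quad,\qquad\varphi\longmapsto\varphi\circ\pi[n]^{-1}\quad,
\end{equation}
natural in $\FFF\in\Fun(\CC,\Ch)$.

For a functor $X:\CC\to\Set$, let $\bbK X$ be its linearization. Each $\bbK X(c)$ is a coalgebra with coproduct $x\mapsto x\otimes x$ for $x\in X(c)$. The usual bar resolution respects this structure.

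\begin{lem}\label{lem:bar}
There is a functor $P_X$ from $\CC$ to counital dg-coalgebras, with a morphism $\pi:P_X\to\bbK X$ of such functors, whose underlying chain map is a projective resolution in $\Fun(\CC,\Vect)$. These data depend functorially on $X$.
\end{lem}
\begin{proof}
Let $X/c$ be the category of pairs $(x\in X(c_0),\,g:c_0\to c)$, in which a morphism $(x,g)\to(x',g')$ is a $\CC$-morphism $f$ with $X(f)x=x'$ and $g'f=g$. Let $P_X(c)$ be the normalized chains on its nerve, with the Alexander--Whitney coproduct. Let $\pi$ be induced by the functor $(x,g)\mapsto X(g)x$ to the discrete category $X(c)$. All of this is functorial in $c$ and $X$. The fiber over $y\in X(c)$ has the terminal object $(y,\id_c)$, so $\pi$ is a quasi-isomorphism. Listing the non-degenerate $p$-simplices gives
\begin{equation}\label{eqn:bar}
(P_X)_p\;=\;\bigoplus_{c_0\to\cdots\to c_p}\ \bigoplus_{x\in X(c_0)}\bbK\CC(c_p,-)\quad,
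\end{equation}
where the first sum runs over chains of non-identity morphisms. This is projective by the Yoneda lemma.
\end{proof}

For $\FFF:\CC\to\Ch$ we define the homotopy right Kan extension $R_L\FFF:\DD\to\Ch$ by
\begin{equation}\label{eqn:R}
(R_L\FFF)(d)\;:=\;\hom\big(P_{\DD(d,L-)},\FFF\big)\quad.
\end{equation}
By \eqref{eqn:ext}, $R_L$ preserves weak equivalences. The definition makes sense for any functor in place of $L$, and we also use it for $\id=\id_\CC$. There are natural maps
\begin{equation}
u^L_\GGG:\GGG\longrightarrow R_LL^\ast\GGG\quad,\qquad
\rho_\FFF:L^\ast R_L\FFF\longrightarrow R_{\id}\FFF\quad.
\end{equation}
The first sends $b\in\GGG(d)$ to the composite of $\pi$ with $\bbK\DD(d,L-)\to L^\ast\GGG$, $x\mapsto\GGG(x)b$. The second is induced by the maps $L:\CC(c,-)\to\DD(Lc,L-)$. They satisfy
\begin{equation}\label{eqn:triangle}
\rho_{L^\ast\GGG}\circ L^\ast u^L_\GGG\;=\;u^{\id}_{L^\ast\GGG}\quad,
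\end{equation}
because both sides send $b\in\GGG(Lc)$ to the composite of $\pi$ with $g\mapsto\GGG(Lg)b$.

These constructions carry products along. If $\AAA$ takes values in dg-algebras, then $\hom(P_X,\AAA)$ is a unital dg-algebra under the convolution, or cup, product
\begin{equation}\label{eqn:cup}
\varphi\,\psi\;:=\;\mu\circ(\varphi\otimes\psi)\circ\Delta\quad,
\end{equation}
formed object-wise from the product $\mu$ of $\AAA$ and the coproduct $\Delta$ of $P_X$. Convolution is functorial for maps of algebras and of coalgebras. Hence $R_L$ and $R_{\id}$ are also functors on AQFTs, and $\rho_\AAA$ is a morphism of AQFTs. So is $u^L_\BBB$ for an AQFT $\BBB$, since $\pi$ is a coalgebra map and each $\BBB(x)$ is an algebra map. The same applies to $u^{\id}_\AAA$.

\begin{theo}\label{theo:B}
Let $\CC$ be a small category, $W$ any set of its morphisms and $\DD=\CC[W^{-1}]$. If
\begin{equation}\label{eqn:linear}
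\Lan_L:\LW\Fun(\CC,\Ch)\;\rightleftarrows\;\Fun(\DD,\Ch):L^\ast
\end{equation}
is a Quillen equivalence, then so is
\begin{equation}\label{eqn:algebra}
L_!:\LW\AQFT(\CC,\emptyset)\;\rightleftarrows\;\AQFT(\DD,\emptyset):L^\ast\quad.
\end{equation}
\end{theo}
\begin{proof}
By Lemma \ref{lem:criterion}, the hypothesis says that $L^\ast$ is fully faithful on derived categories and that every local $\FFF$ is isomorphic there to some $L^\ast\GGG$.

{\em Step 1.} Under the Yoneda lemma and \eqref{eqn:ext}, the component of $u^L_\GGG$ at $d$ induces on homology the map
\begin{equation}
H_n\GGG(d)\,\cong\,\big[\bbK\DD(d,-)[n],\GGG\big]_\DD\;\xrightarrow{\ L^\ast\ }\;
\big[\bbK\DD(d,L-)[n],L^\ast\GGG\big]_\CC\,\cong\,H_n(R_LL^\ast\GGG)(d)\quad.
\end{equation}
So $u^L_\GGG$ is a weak equivalence by full faithfulness. The same computation for $\id_\CC$ shows, without any hypothesis, that every $u^{\id}_\FFF$ is a weak equivalence.

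{\em Step 2.} By Step 1 and \eqref{eqn:triangle}, every $\rho_{L^\ast\GGG}$ is a weak equivalence. Since $L^\ast R_L$ and $R_{\id}$ preserve weak equivalences, $\rho$ descends to a natural transformation on the derived category. Hence $\rho_\FFF$ is a weak equivalence for every local $\FFF$.

{\em Step 3.} Weak equivalences of AQFTs are defined on underlying complexes. Thus, for every AQFT $\BBB$ on $\DD$ and every local AQFT $\AAA$ on $\CC$, the natural morphisms of AQFTs
\begin{equation}\label{eqn:zigzag}
\BBB\;\xrightarrow{\ u^L\ }\;R_LL^\ast\BBB\quad,\qquad
\AAA\;\xrightarrow{\ u^{\id}\ }\;R_{\id}\AAA\;\xleftarrow{\ \rho\ }\;L^\ast R_L\AAA
\end{equation}
are weak equivalences. So $R_L$ induces an inverse of $L^\ast:\Ho\AQFT(\DD,\emptyset)\to\Ho(\AQFT(\CC,\emptyset))^W$, and Lemma \ref{lem:criterion} gives the claim.
\end{proof}

\begin{rem}
The theory $\AAA_{\mathrm{st}}:=L^\ast R_L\AAA$ sends $W$ to isomorphisms, and for local $\AAA$ it is weakly equivalent to $\AAA$ through \eqref{eqn:zigzag}. It is completely explicit. By \eqref{eqn:bar}, an element of degree $n$ in $(R_L\AAA)(d)$ assigns an element of $\AAA(c_p)_{n+p}$ to each pair consisting of a chain $c_0\to\cdots\to c_p$ of non-identity morphisms, $p\geq0$, and a morphism $d\to Lc_0$. Emptiness of $\perp$ is needed only because the cup product has no reason to satisfy commutativity conditions.
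\end{rem}

\begin{ex}\label{ex:RCE}
The RCE category $\CC$ of a spacetime $M$ with a metric perturbation $h$ has four objects and the non-identity morphisms $i_\pm:M_\pm\to M$ and $j_\pm:M_\pm\to M_h$. All morphisms lie in $W$. This is the free category on a graph that is a circle, so its localization is the functor $L:\CC\to\BB\bbZ$ sending $i_-$ to $1$ and the other three arrows to $0$. In \cite{BCS}, strictification is deduced here from the linear rectification theorem \cite[Theorem 4.2]{BFS}. We can instead check the conclusions of Steps 1 and 2 by hand.

The chains that index $(R_L\FFF)(\ast)$ are the vertices $v$ and edges $e:s(e)\to t(e)$ of the line
\begin{equation}
\cdots\longrightarrow(M,k)\xleftarrow{\,i_+\,}(M_+,k)\xrightarrow{\,j_+\,}(M_h,k)\xleftarrow{\,j_-\,}(M_-,k)\xrightarrow{\,i_-\,}(M,k+1)\longleftarrow\cdots\quad,
\end{equation}
with $k\in\bbZ$. This is the universal cover of $\CC$, which appears in \cite[Equation (2.13)]{BFS}. Thus $(R_L\FFF)(\ast)$ is the shifted mapping cone of
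\begin{equation}
\delta:\prod_v\FFF(v)\longrightarrow\prod_e\FFF(t(e))\quad,\qquad(\delta a)_e=a_{t(e)}-\FFF(e)\,a_{s(e)}\quad.
\end{equation}
Let $\FFF$ be local and fix an object $c$. Homology commutes with products, and on homology each $\FFF(e)$ is invertible. Working outwards along the line, we see that on homology every equation $\delta a=b$ has exactly one solution with a prescribed value at the vertex $(c,0)$. By the long exact sequence of the cone, evaluation at this vertex is a quasi-isomorphism $\ev_c:(R_L\FFF)(\ast)\to\FFF(c)$.

Now $\ev_c\circ u^L_\GGG=\id$, so $u^L_\GGG$ is a weak equivalence. Similarly, evaluation $\ev'_c:(R_{\id}\FFF)(c)\to\FFF(c)$ at the vertex $(c,\id_c)$ is left inverse to the quasi-isomorphism $u^{\id}_\FFF$, and $\ev'_c\circ\rho_\FFF=\ev_c$. So $\rho_\FFF$ is a weak equivalence too. Step 3 now shows that \eqref{eqn:algebra} is a Quillen equivalence.

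For an AQFT $\AAA$, the differential and product of $(R_L\AAA)(\ast)$ are those of $\AAA$ on vertex components. On edge components they read
\begin{equation}
(\dd\varphi)_e=\dd(\varphi_e)-(-1)^{|\varphi|}(\delta\varphi)_e\quad,\qquad
(\varphi\,\psi)_e=\AAA(e)(\varphi_{s(e)})\,\psi_e+(-1)^{|\psi|}\,\varphi_e\,\psi_{t(e)}\quad.
\end{equation}
The strict RCE automorphism replaces each component at level $k$ by the one at level $k+1$. For local $\AAA$, the map $\ev_M$ identifies its action on homology with the usual composite $(i_-)_\ast\,(j_-)_\ast^{-1}\,(j_+)_\ast\,(i_+)_\ast^{-1}$.
\end{ex}

\begin{rem}\label{rem:weaker}
The hypothesis of Theorem \ref{theo:B} can hold when $L$ is not an $\infty$-categorical localization. Let $\CC$ be the face poset of a finite triangulation of the suspension $S$ of $\bbR\mathrm{P}^2$, and let $W$ consist of all morphisms. As $S$ is simply connected, we may take $\DD=\{\ast\}$, whereas the $\infty$-categorical localization is the non-contractible space $S$. For local $\FFF$, the finite filtration of $(R_L\FFF)(\ast)$ by the length of chains gives a spectral sequence with second page $H^p(S;H_q\FFF)$. The coefficients are constant and $\bbK$ has characteristic $0$, so this vanishes for $p>0$. Hence each $\ev_c$ is a quasi-isomorphism. As in Example \ref{ex:RCE}, the maps $u^L_\GGG$ and $\rho_\FFF$ are then weak equivalences, so \eqref{eqn:linear} is a Quillen equivalence by Lemma \ref{lem:criterion}.
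\end{rem}

\appendix
\section{\label{app:injective}A formula-free variant and a converse}
If no formula for the strictification is wanted, then \eqref{eqn:R} can be replaced by a general existence theorem. Functors from a small category to a combinatorial model category, such as $\Ch$ or $\dgAlg$, carry an {\em injective} model structure, whose weak equivalences and cofibrations are defined object-wise \cite[Proposition A.2.8.2]{HTT}. This gives a second proof of Theorem \ref{theo:B}, independent of the constructions in Section \ref{sec:empty}, together with its converse.

\begin{propo}
The adjunction \eqref{eqn:linear} is a Quillen equivalence if and only if \eqref{eqn:algebra} is.
\end{propo}
\begin{proof}
For both complexes and algebras, $L^\ast\dashv\Ran_L$ is a Quillen adjunction between the injective model structures. By Lemma \ref{lem:criterion}, each of the two statements says that the derived unit of this adjunction is invertible and that its derived counit is invertible on local objects.

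The functor $U$ that forgets products commutes with $L^\ast$ and $\Ran_L$, and it preserves and detects weak equivalences. It also preserves injectively fibrant objects, because its left adjoint, the object-wise tensor algebra, preserves object-wise cofibrations and trivial cofibrations. Hence $U$ sends the derived unit and counit for algebras to those for complexes. This proves the forward implication. For the converse, every $\Ch$-valued functor $\FFF$, on $\CC$ or on $\DD$, is a retract of $U(\bbK\oplus\FFF)$, where $\bbK\oplus\FFF$ is the square-zero extension. On $\CC$, this extension is local whenever $\FFF$ is. A retract of an isomorphism is an isomorphism, which finishes the proof.
\end{proof}

\end{document}
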